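# Regular operators between non-commutative $L_p$-spaces: a variational proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pisier's description of the regular operators between non-commutative $L_p$-spaces of hyperfinite semi-finite von Neumann algebras. They are the linear combinations of bounded completely positive maps. They also form, isometrically, the complex interpolation space between the completely bounded maps on $L_\infty$ and those on $L_1$. Both facts come from one maximization in finite dimension. At a maximum of a weighted trace norm of the kernel of the operator, the first derivative gives the inequalities of a Schur test, and the interpolating function can then be written down. No analytic factorization theorem is used. We also recover the extension theorem for regular maps.

**Plan**

Introduction.
§1. Background on vector valued $L_p$-spaces.
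§2. Kernels of completely positive maps and of regular maps.
§3. Main result and applications.

## §0. Introduction.

An operator $u$ on $\ell_p$ is regular when the maps $u\otimes\mathrm{id}$ are bounded on $\ell_p(\ell_\infty^k)$ uniformly in $k$. If $u(e_i)=\sum_jK_{ij}e_j$, the best bound is the norm of the matrix $(|K_{ij}|)$, namely
$$\sup\sum_{i,j}|a_ic_jK_{ij}b_id_j| .\tag{0.1}$$
Here $a,b$ run over the unit ball of $\ell_{2p}$ and $c,d$ over that of $\ell_{2p'}$, with $1/p+1/p'=1$. Such an operator is a linear combination of positive ones. Pisier [P1] showed that the regular operators interpolate between the bounded operators on $\ell_\infty$ and those on $\ell_1$. This note concerns the non-commutative versions of these facts, which he obtained in [P2].

Let $M,N$ be hyperfinite von Neumann algebras with normal faithful semi-finite traces $\varphi,\psi$. The basic example is $M=N=B(\ell_2)$, for which $L_p(M)$ is the Schatten class $S_p$. A linear map $u:S\to L_p(N)$, defined on a closed subspace $S\subset L_p(M)$, is *regular* if
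$$\|u\|_r=\sup_k\|u\otimes\mathrm{id}:S\otimes M_k\to L_p(N;M_k)\|<\infty ,$$
where $S\otimes M_k$ has the norm induced by $L_p(M;M_k)$. We write $B_r$ for the space of regular maps from $L_p(M)$ to $L_p(N)$, and c.p. for completely positive.

**Theorem 0.1** ([P2]). *Let $1\le p<\infty$. For a linear map $u:L_p(M)\to L_p(N)$ the following are equivalent.*

(i) *$u$ is regular.*

(ii) *$u$ is a linear combination of bounded c.p. maps.*

(iii) *$u=u_1-u_2+i(u_3-u_4)$ with $u_1,\dots,u_4$ bounded and c.p.*

To form a compatible couple, we regard all maps as going from $M\cap L_1(M)$ to $N+L_1(N)$. Let $R_1=cb(L_1(M),L_1(N))$. Let $R_\infty$ be the space of restrictions of the maps in $cb(M,N)$, with the quotient norm. Thus $R_\infty=cb(M,N)$ if $\varphi$ is finite, and $R_\infty=cb(S_\infty,B(\ell_2))$ for the Schatten classes.

**Theorem 0.2** ([P2]). *If $1<p<\infty$ and $\theta=1/p$, then $B_r=(R_\infty,R_1)^\theta$ isometrically.*

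In [P2], Theorem 0.2 is proved by identifying a predual. That argument combines the matricial Szegő theorem with the factorization formula of [P4] for the norm of $S_p[E]$. Theorem 0.1 is then deduced from a further interpolation theorem [P3, §8]. The proofs there are written for $S_p$. Arhancet and Kriegler [AK] later showed, in the hyperfinite setting, that the regular norm equals the decomposable norm. We use none of these results, and need only the definition of $L_p(M;E)$.

Our method is to copy (0.1). In finite dimension $u$ has a kernel $K\in M\otimes N$, and we maximize $\|(a\otimes c)K(b\otimes d)\|_1$, with a determinant factor that keeps the weights invertible. The modulus is taken *after* the weights have been chosen. At the maximum, the partial traces of this modulus are dominated by powers of the weights (Lemma 3.1). Both theorems follow directly.

The closest earlier argument is that of Coine, Laforge and Ricard [CLR, §2]. They prove a converse Schur test for *positive* maps by perturbing the map until it attains its norm, and then interpolate along powers of the resulting weights. For $K\ge0$, Lemma 3.1 is essentially a finite dimensional form of their result. What is added here is the treatment of an arbitrary kernel, which produces the decomposition and the weights together. For $p=1$ the quantity we maximize is Watrous's formula for the completely bounded trace norm [W, §3]. Obtaining partial traces from a stationary point is familiar from operator scaling [G, F], and the determinant recalls Lewis's change of density [L].

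Sections 1 and 2 contain notation and the easy inequalities. Section 3 proves the two theorems and the extension theorem of [P2]. It ends with two routine approximation facts for hyperfinite algebras, which are immediate for $S_p$.

## §1. Background on vector valued $L_p$-spaces.

Throughout, $1\le p<\infty$ and $\theta=1/p$. We refer to [ER] for operator spaces and to [BL, Chapter 4] for interpolation.

Let $(A_0,A_1)$ be a compatible couple and $0<\theta<1$. We consider functions with values in $A_0+A_1$ that are continuous on the strip $0\le\operatorname{Re}z\le1$ and analytic inside.

- The norm $\|x\|_\theta$ of $(A_0,A_1)_\theta$ is the infimum of the $\lambda$ such that $x=F(\theta)$, where $F$ is bounded and $t\mapsto F(j+it)$ is continuous into $A_j$ with norm at most $\lambda$, for $j=0,1$.
- The norm $\|x\|^\theta$ of $(A_0,A_1)^\theta$ is the infimum of the $\lambda$ such that $x=G'(\theta)$, where $G$ has at most linear growth and $\|G(j+it)-G(j+is)\|_{A_j}\le\lambda|t-s|$, for $j=0,1$.

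For $\theta=1$ we let $\|\cdot\|_\theta$ be the norm of $A_1$. A multilinear map that is contractive at both endpoints is contractive on the spaces $(\cdot,\cdot)_\theta$ [BL, Theorem 4.4.1].

The space $L_1(M)$ carries the operator space structure of the predual of $M^{op}$, under the trace duality. For an operator space $E$, the definition of [P4] is
$$L_\infty(M;E)=M\otimes_{\min}E,\qquad L_1(M;E)=L_1(M)\widehat\otimes E,\qquad L_p(M;E)=(L_\infty(M;E),L_1(M;E))_\theta .$$
By interpolation, a complete contraction $E\to F$ induces a contraction $L_p(M;E)\to L_p(M;F)$. Up to an equivalent norm, $L_p(M;M_k)$ is a sum of $k^2$ copies of $L_p(M)$.

When $M$ is finite dimensional, we realize it as an algebra of block diagonal matrices. Then $\varphi(x)=\sum_im_ix_{ii}$, with $m_i>0$ constant on each block. Writing $x^t$ for the transpose, we put $\langle x,y\rangle=\varphi(xy^t)$, so that
$$\langle axb,y\rangle=\langle x,a^tyb^t\rangle.\tag{1.1}$$
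With this pairing $L_1(M)$ is the operator space dual of $M$. The dual of $L_1(M;E)$ is $cb(E,M)$, through $\langle x\otimes e,w\rangle=\langle x,w(e)\rangle$.

**Lemma 1.1.** *Let $M$ be finite dimensional, $a,b\in M$ and $y\in M\otimes E$. Put $y'=(a\otimes1)y(b\otimes1)$. Then*
$$\|y'\|_{L_p(M;E)}\le\|a\|_{2p}\|y\|_{L_\infty(M;E)}\|b\|_{2p},\qquad \|y'\|_{L_1(M;E)}\le\|a\|_{2p'}\|y\|_{L_p(M;E)}\|b\|_{2p'}.$$

**Proof.** By trilinear interpolation it is enough to take $p=1$ and $p=\infty$. Two of the four cases hold because $x\mapsto axb$ has cb norm at most $\|a\|_\infty\|b\|_\infty$ on $M$ and on $L_1(M)$. The other two both read $\|y'\|_{L_1(M;E)}\le\|a\|_2\|y\|_{L_\infty(M;E)}\|b\|_2$.

The formula $\pi(x\otimes x')\xi=x\xi x'^t$ defines a $*$-representation of $M\otimes M$ on $L_2(M)$. For a complete contraction $w:E\to M$ we have $\langle y',w\rangle=\varphi\big(a\,\pi((\mathrm{id}\otimes w)y)(b)\big)$. The Cauchy–Schwarz inequality gives the claim. ∎

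Two facts will let us pass from finite dimension to the general case.

**(A)** There are nets of finite dimensional $*$-subalgebras $M_\alpha\subset M\cap L_1(M)$ and $N_\alpha\subset N\cap L_1(N)$ whose trace preserving conditional expectations $P_\alpha,Q_\alpha$ tend strongly to the identity on $L_p$ for every $p<\infty$.

Fix an ultrafilter refining the order filter of the index set.

**(L)** There is a linear map $\operatorname{Lim}$ from the bounded nets in $N+L_1(N)$ to $N+L_1(N)$ that extends the norm limit. On bounded nets in $L_p(N)$, $1<p<\infty$, it is the weak limit along the ultrafilter. Applied pointwise to nets of maps, it preserves the unit balls of $R_\infty$ and $R_1$, and the set of c.p. contractions $L_p(M)\to L_p(N)$.

For the Schatten classes, take the upper left corners in (A) and the entrywise limit along the ultrafilter in (L). The general case is Proposition 3.4.

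The inclusions and expectations in (A) are c.p., and completely contractive on $L_\infty$ and $L_1$. Hence they have regular norm at most one. For a bounded map $u:L_p(M)\to L_p(N)$, put $u_\alpha=Q_\alpha u|_{M_\alpha}$. Then $u_\alpha P_\alpha\to u$ strongly, also after tensoring with $M_k$. Therefore
$$\|u\|_r=\sup_\alpha\|u_\alpha\|_r.\tag{1.2}$$

## §2. Kernels of completely positive maps and of regular maps.

If $N$ is finite dimensional, a map $u$ with values in $N$ defines a linear form on tensors by $\langle u,x\otimes y\rangle=\langle u(x),y\rangle$.

If $M$ is also finite dimensional, we give $M\otimes N$ the trace $\varphi\otimes\psi$. The *kernel* of $u$ is the element $K\in M\otimes N$ with $\langle K,\cdot\rangle=\langle u,\cdot\rangle$. Explicitly, $K=\sum m_i^{-1}e_{ij}\otimes u(e_{ij})$, summed over the matrix units of $M$. This is Choi's matrix [Ch]. For $X\in M\otimes N$ let
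$$r_\infty(X)=\|(\varphi\otimes\mathrm{id})(XX^*)\|_\infty^{1/2},\qquad r_1(X)=\|(\mathrm{id}\otimes\psi)(XX^*)\|_\infty^{1/2}.$$

**Lemma 2.1.** *Let $M,N$ be finite dimensional. Then $r_\infty$ and $r_1$ are norms, and $u$ is c.p. if and only if $K\ge0$. If $K=XY^*$, then*
$$\|u\|_{R_\infty}\le r_\infty(X)r_\infty(Y),\qquad \|u\|_{R_1}\le r_1(X)r_1(Y).$$

**Proof.** Write $X=\sum e_{ik}\otimes X_{ik}$, and let $V_X$ be the row with entries $m_k^{1/2}X_{ik}$, indexed by $(k,i)$. Then $V_XV_X^*=(\varphi\otimes\mathrm{id})(XX^*)$, so $r_\infty(X)=\|V_X\|$. If $K=XY^*$, then
$$u(x)=\sum_{k,i,j}m_kX_{ik}\,x_{ij}\,Y_{jk}^*=V_X(1\otimes x\otimes1)V_Y^* .$$
This gives the first bound. Taking $X=Y$ shows that $u$ is c.p. when $K\ge0$. The converse holds because $\sum m_i^{-1}e_{ij}\otimes e_{ij}\ge0$. The statements about $r_1$ follow by passing to the adjoint map $N\to M$, whose kernel is $K$ with the two factors exchanged. ∎

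In imitation of (0.1) we set
$$\Phi(u)=\sup\|(a\otimes c)K(b\otimes d)\|_1,\tag{2.1}$$
where $a,b$ run over the unit ball of $L_{2p}(M)$ and $c,d$ over that of $L_{2p'}(N)$. By (1.1) and duality,
$$\Phi(u)=\sup|\langle u,(a\otimes c)g(b\otimes d)\rangle|,\tag{2.2}$$
where in addition $g$ runs over the unit ball of $M\otimes_{\min}N$.

**Lemma 2.2.** *Let $N$ be finite dimensional and $u:S\to L_p(N)$ regular. For $y\in S\otimes N$ and $c,d\in N$,*
$$|\langle u,(1\otimes c)y(1\otimes d)\rangle|\le\|u\|_r\|c\|_{2p'}\|y\|_{L_p(M;N)}\|d\|_{2p'}.\tag{2.3}$$
*If $M$ is finite dimensional and $S=L_p(M)$, then $\Phi(u)\le\|u\|_r$. If moreover $u$ is c.p., then $\Phi(u)\le\|u\|$.*

**Proof.** Since $N$ is the range of a conditional expectation on some $M_k$, we have $\|u\otimes\mathrm{id}_N\|\le\|u\|_r$. Put $z=(c^t\otimes1)\,(u\otimes\mathrm{id}_N)(y)\,(d^t\otimes1)$. By (1.1), the left side of (2.3) equals $|\langle z,\mathrm{id}_N\rangle|$, which is at most $\|z\|_{L_1(N;N)}$. The second inequality of Lemma 1.1 now gives (2.3).

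Taking $y=(a\otimes1)g(b\otimes1)$ and using the first inequality of Lemma 1.1, we get $\Phi(u)\le\|u\|_r$.

If $K\ge0$, then $\|(a\otimes c)K(b\otimes d)\|_1\le\|(a\otimes c)K^{1/2}\|_2\|K^{1/2}(b\otimes d)\|_2$. For $a,c$ in the unit balls,
$$\|(a\otimes c)K^{1/2}\|_2^2=\langle u((a^*a)^t),(c^*c)^t\rangle\le\|u\|,$$
and the other factor is bounded in the same way. ∎

In the next statement $M,N$ are arbitrary, and the interpolation norms refer to the couple $(R_\infty,R_1)$.

**Proposition 2.3.** *We have $\|u\|_r\le\|u\|_\theta$. If $1<p<\infty$, we also have $\|u\|_r\le\|u\|^\theta$.*

**Proof.** The first inequality follows by interpolating the bilinear map $(u,y)\mapsto(u\otimes\mathrm{id}_{M_k})(y)$, which is contractive at both endpoints.

For the second, let $u=G'(\theta)$ with $G$ and $\lambda$ as in §1. Put $F_n(z)=-in\,(G(z+i/n)-G(z))$. The boundary values of $F_n$ are continuous and have norm at most $\lambda$, and $F_n$ is bounded by the Phragmén–Lindelöf principle. Hence $\|F_n(\theta)\|_r\le\lambda$. Now $F_n(\theta)\to u$ in $R_\infty+R_1$, and the balls of the reflexive space $L_p(N;M_k)$ are weakly compact. So $\|u\|_r\le\lambda$. ∎

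## §3. Main result and applications.

The following lemma carries the whole argument.

**Lemma 3.1.** *Let $M,N$ be finite dimensional, let $u$ have kernel $K$, and let $\lambda>\Phi(u)$. If $1<p<\infty$, there are positive invertible $a,b\in M$ and $c,d\in N$ such that $Z=(a\otimes c)K(b\otimes d)$ satisfies*
$$(\mathrm{id}\otimes\psi)|Z^*|\le\lambda a^{2p},\qquad(\mathrm{id}\otimes\psi)|Z|\le\lambda b^{2p},\tag{3.1}$$
$$(\varphi\otimes\mathrm{id})|Z^*|\le\lambda c^{2p'},\qquad(\varphi\otimes\mathrm{id})|Z|\le\lambda d^{2p'}.\tag{3.2}$$
*If $p=1$, then (3.1) can be achieved with $c=d=1$.*

**Proof.** We may assume $K\ne0$. For $a\in M$, let $\Delta(a)$ be the product of the moduli of the determinants of the blocks of $a$, each raised to the weight of its block. Then $\Delta$ is continuous and multiplicative, it vanishes exactly on the singular elements, and $\Delta(e^s)=e^{\varphi(s)}$ for $s=s^*$. Fix $\varepsilon>0$ and put
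$$w_q(a)=\Delta(a)^\varepsilon\exp\Big(-\frac1{2q}\|a\|_{2q}^{2q}\Big).$$
Use the same notation on $N$, and consider the function
$$(a,b,c,d)\longmapsto\|(a\otimes c)K(b\otimes d)\|_1\;w_p(a)\,w_p(b)\,w_{p'}(c)\,w_{p'}(d).$$
If $p=1$, fix $c=d=1$ and omit their weights. The function is continuous, tends to zero at infinity, and is not identically zero. It therefore attains its maximum, at a point where $a,b,c,d$ are invertible. Replacing them by $|a|,|b^*|,|c|,|d^*|$ does not change its value, so we may take them positive.

Let $Z=(a\otimes c)K(b\otimes d)$ and $h=(\mathrm{id}\otimes\psi)|Z^*|$. Fix $s=s^*\in M$ and replace $a$ by $e^{ts}a$, with $t$ real. Since $Z$ is $|Z^*|$ times a unitary,
$$\|(e^{ts}\otimes1)Z\|_1=\|(e^{ts}\otimes1)|Z^*|\,\|_1\ge\varphi(e^{ts}h),$$
with equality at $t=0$. Hence the smooth function
$$t\longmapsto\log\varphi(e^{ts}h)+\varepsilon t\,\varphi(s)-\frac1{2p}\varphi\big((ae^{2ts}a)^p\big)$$
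has a maximum at $t=0$. Its derivative there is $\varphi(sh)/\|Z\|_1+\varepsilon\varphi(s)-\varphi(sa^{2p})$. This vanishes for every $s$, so
$$h=\|Z\|_1\,(a^{2p}-\varepsilon1).$$
Thus $h\le\|Z\|_1a^{2p}$, and taking traces gives $\|a\|_{2p}^{2p}=1+\varepsilon\varphi(1)$.

The variations $be^{ts}$, $e^{ts}c$ and $de^{ts}$ are treated in the same way, with $|Z|$ in place of $|Z^*|$ for $b$ and $d$. We obtain (3.1) and (3.2) with $\|Z\|_1$ in place of $\lambda$, together with the norms of the four weights. By (2.1),
$$\|Z\|_1\le\Phi(u)\,(1+\varepsilon\varphi(1))^{1/p}(1+\varepsilon\psi(1))^{1/p'},$$
and this is less than $\lambda$ when $\varepsilon$ is small. ∎

**Theorem 3.2.** *If $M,N$ are finite dimensional, then $\Phi(u)=\|u\|_r=\|u\|_\theta$. For every $\lambda>\|u\|_r$ we can write $u=\sum_{\zeta^4=1}\zeta u_\zeta$, with $u_\zeta$ c.p. and $\|u_\zeta\|\le\lambda$ on $L_p$.*

**Proof.** By Lemma 2.2 and Proposition 2.3, $\Phi(u)\le\|u\|_r\le\|u\|_\theta$. Let $\lambda>\Phi(u)$ and take $a,b,c,d,Z$ from Lemma 3.1. Write $Z=|Z^*|^{1/2}U|Z|^{1/2}$ with $U$ unitary, and set
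$$X(z)=\big(a^{-pz}\otimes c^{-p'(1-z)}\big)|Z^*|^{1/2},\qquad Y(z)=\big(b^{-pz}\otimes d^{-p'(1-z)}\big)|Z|^{1/2}U^* .$$
If $p=1$, we read the powers of $c,d$ as $1$ and use only the point $z=1$. These functions are entire and bounded on the strip, and $K=X(\theta)Y(\theta)^*$.

If $\operatorname{Re}z=0$, then $a^{-pz}$ is unitary and disappears under $\varphi\otimes\mathrm{id}$. By (3.2),
$$(\varphi\otimes\mathrm{id})\big(X(z)X(z)^*\big)=c^{-p'(1-z)}\,\big((\varphi\otimes\mathrm{id})|Z^*|\big)\,c^{-p'(1-\bar z)}\le\lambda .$$
If $\operatorname{Re}z=1$, the power of $c$ is unitary, and (3.1) gives $(\mathrm{id}\otimes\psi)(X(z)X(z)^*)\le\lambda$. The same holds for $Y$. So $X(z)$ and $Y(z)$ have norm at most $\lambda^{1/2}$, for $r_\infty$ on the left edge of the strip and for $r_1$ on the right edge.

By Lemma 2.1, the analytic family of kernels $X(z)Y(\bar z)^*$ shows that $\|u\|_\theta\le\lambda$. This proves the equalities.

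Now put $X_\zeta=\frac12(X+\zeta Y)$. It satisfies the same bounds as $X$. Let $u_\zeta$ be the c.p. map with kernel $X_\zeta(\theta)X_\zeta(\theta)^*$. The family $X_\zeta(z)X_\zeta(\bar z)^*$ shows that $\|u_\zeta\|\le\|u_\zeta\|_\theta\le\lambda$. Finally, polarization gives $\sum_\zeta\zeta X_\zeta(\theta)X_\zeta(\theta)^*=K$. ∎

**Proof of Theorem 0.1.** Let $\|u\|_r<\lambda$. By Theorem 3.2, $u_\alpha=\sum_\zeta\zeta u_{\alpha,\zeta}$ with $u_{\alpha,\zeta}$ c.p. and of norm at most $\lambda$. The maps $u_\zeta=\operatorname{Lim}u_{\alpha,\zeta}P_\alpha$ are c.p., have norm at most $\lambda$, and satisfy $u=\sum_\zeta\zeta u_\zeta$. Thus (i) implies (iii), which implies (ii).

If $u$ is bounded and c.p., then $\|u_\alpha\|_r=\Phi(u_\alpha)\le\|u\|$ by Lemma 2.2. So $\|u\|_r\le\|u\|$ by (1.2), and (ii) implies (i). ∎

**Proof of Theorem 0.2.** One inequality is Proposition 2.3. For the other, let $\|u\|_r<\lambda$. By Theorem 3.2, $u_\alpha=F_\alpha(\theta)$ for a function $F_\alpha$ as in §1 whose boundary norms are at most $\lambda$. Put
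$$G_\alpha(z)=\int_\theta^zF_\alpha(\xi)P_\alpha\,d\xi,\qquad G(z)=\operatorname{Lim}G_\alpha(z).$$
By the maximum principle, every $G_\alpha$ is $\lambda$-Lipschitz from the closed strip into $R_\infty+R_1$. By Cauchy's estimates, $z\mapsto(G_\alpha(z))_\alpha$ is then analytic in the open strip, with values in $\ell_\infty(R_\infty+R_1)$.

By (L), $\operatorname{Lim}$ is a bounded linear map from this space to $R_\infty+R_1$. So $G$ is Lipschitz on the strip and analytic inside, and $G'(\theta)=\operatorname{Lim}u_\alpha P_\alpha=u$. Again by (L), the increments of $G$ are $\lambda$-Lipschitz in $R_\infty$ on the left edge and in $R_1$ on the right edge. Hence $\|u\|^\theta\le\lambda$. ∎

As an application we recover the extension theorem. The use of the Hahn–Banach theorem follows [P2]. The triangle inequality it needs is obtained by an interpolation device familiar from the theory of mixed norms (cf. [JP]).

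**Theorem 3.3** ([P2]). *Let $1\le p<\infty$ and let $S\subset L_p(M)$ be a closed subspace. Every regular map $u:S\to L_p(N)$ extends to $L_p(M)$ with the same regular norm.*

**Proof.** Suppose first that $N$ is finite dimensional. In this proof, elements of $N$ multiply tensors in their second factor. For $v\in L_p(M)\otimes N$, let
$$\rho(v)=\inf\big\{\|c\|_{2p'}\|y\|_{L_p(M;N)}\|d\|_{2p'}:\ v=cyd,\ \ c,d\in N\text{ invertible}\big\}.$$

We claim that $\rho$ is subadditive. For $p=1$ it is the norm of $L_1(M;N)$. For $p>1$, take factorizations of nonzero $v_1,v_2$, for which the products of norms are $t_1,t_2$. After polar decomposition and rescaling they have the form
$$v_j=h_j^{(1-\theta)/2}\,y_j\,k_j^{(1-\theta)/2},\qquad \psi(h_j)=\psi(k_j)=\|y_j\|^p=t_j,$$
with $h_j,k_j$ positive and invertible. Let $h=h_1+h_2$ and $k=k_1+k_2$, and define
$$T_z(y_1,y_2)=\sum_{j=1}^2h^{(z-1)/2}h_j^{(1-z)/2}\,y_j\,k_j^{(1-z)/2}k^{(z-1)/2}.$$
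For $\operatorname{Re}z=0$, the left coefficients form a row of norm one and the right coefficients a column of norm one. So $T_z$ is contractive from $\ell_\infty^2(L_\infty(M;N))$ to $L_\infty(M;N)$. For $\operatorname{Re}z=1$ the coefficients are unitary, so $T_z$ is contractive from $\ell_1^2(L_1(M;N))$ to $L_1(M;N)$. By interpolation, $y=T_\theta(y_1,y_2)$ has norm at most $(t_1+t_2)^{1/p}$. Since $v_1+v_2=h^{(1-\theta)/2}yk^{(1-\theta)/2}$, we get $\rho(v_1+v_2)\le t_1+t_2$. This proves the claim.

If $v=cyd$ lies in $S\otimes N$, then so does $y$, because $c$ and $d$ are invertible. So (2.3) gives $|\langle u,v\rangle|\le\|u\|_r\rho(v)$ on $S\otimes N$. By the Hahn–Banach theorem, $u$ has a bounded extension $\tilde u$ satisfying the same inequality on $L_p(M)\otimes N$. By (2.2), Lemma 1.1 and the density of invertible elements, $\Phi(\tilde u|_{M_\alpha})\le\|u\|_r$ for all $\alpha$. Theorem 3.2 and (1.2) yield $\|\tilde u\|_r\le\|u\|_r$.

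For general $N$, extend each $Q_\alpha u$ in this way and apply $\operatorname{Lim}$. This does not increase the regular norm. For $p>1$ it is a weak limit. For $p=1$ the regular norm is the norm of $R_1$, by Theorem 3.2 and (A), so (L) applies. ∎

**Remark.** Let $M,N$ be finite dimensional. By (2.2) and (2.3), the dual norm of $\rho$ lies between $\Phi$ and $\|\cdot\|_r$, so it equals $\|\cdot\|_\theta$. By duality, $\rho$ is the norm of $(L_1(N;M),L_1(M;N))_\theta$. For matrix algebras these statements are Theorems 3.1 and 3.2 of [P2], where they are the starting point.

The proofs are now complete for the Schatten classes. For the general case it remains to check the two facts stated in §1.

**Proposition 3.4.** *Properties* (A) *and* (L) *hold for all hyperfinite $M,N$ with normal faithful semi-finite traces.*

**Proof.** (A) Let $\mathcal F\subset M\cap L_1(M)$ be finite and $\delta>0$. Choose a projection $e$ of finite trace with $\|x-exe\|_1<\delta$ for $x\in\mathcal F$. The elements $exe$ generate a von Neumann subalgebra of $eMe$ with separable predual. It is the range of a conditional expectation, hence injective. By Connes's theorem ([Co], [T, Chapter XVI]), it is generated by an increasing sequence of finite dimensional subalgebras. The expectation $P$ onto one of them satisfies $\|Px-x\|_1<2\delta$ for $x\in\mathcal F$.

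Index these subalgebras by $(\mathcal F,\delta)$. Since the expectations are contractive on $L_1$ and $L_\infty$, Hölder's inequality and density give strong convergence on every $L_p$ with $p<\infty$. Do the same for $N$ and use the product of the two index sets.

(L) The projection of $N^*$ onto its normal part $L_1(N)$ is c.p. and completely contractive, and it commutes with multiplication by elements of $N$ [T, III.2]. For a bounded net $(y_\alpha)$ in $N+L_1(N)$, define $y=\operatorname{Lim}y_\alpha$ by the following condition. For every projection $e$ of finite trace, the functional $x\mapsto\psi(yex)$ on $N$ is the normal part of $x\mapsto\lim\psi(y_\alpha ex)$, the limit being taken along the ultrafilter.

This condition determines every $ye$, hence $y$. If the net is bounded in $N$, its weak$^*$ limit satisfies the condition. If it is bounded in $L_1(N)$, the normal part of its weak$^*$ limit in $N^*$ does. Every bounded net is a sum of nets of these two kinds. So $\operatorname{Lim}$ is well defined and linear.

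Norm limits also satisfy the condition, as do weak limits in $L_p(N)$ for $1<p<\infty$. The assertions about maps follow, because weak and weak$^*$ limits and the normal projection preserve matrix positivity and do not increase matrix norms. For $R_\infty$, apply this to extensions of the maps to $M$. ∎

## References

[AK] C. Arhancet and C. Kriegler. Projections, multipliers and decomposable maps on noncommutative $L^p$-spaces. Mém. Soc. Math. Fr. 177 (2023). arXiv:1707.05591.

[BL] J. Bergh and J. Löfström. Interpolation spaces. An introduction. Springer, 1976.

[Ch] M.-D. Choi. Completely positive linear maps on complex matrices. Linear Algebra Appl. 10 (1975) 285–290.

[CLR] C. Coine, M. Laforge and É. Ricard. Schur tests and estimates for positive semigroups on non commutative $L_p$. arXiv:2609.09339 (2026).

[Co] A. Connes. Classification of injective factors. Ann. of Math. 104 (1976) 73–115.

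[ER] E. Effros and Z.-J. Ruan. Operator spaces. Oxford University Press, 2000.

[F] C. Franks. Operator scaling with specified marginals. arXiv:1801.01412 (2018).

[G] L. Gurvits. Classical complexity and quantum entanglement. J. Comput. System Sci. 69 (2004) 448–484.

[JP] M. Junge and J. Parcet. Mixed-norm inequalities and operator space $L_p$ embedding theory. Mem. Amer. Math. Soc. 203 (2010), no. 953.

[L] D. R. Lewis. Finite dimensional subspaces of $L_p$. Studia Math. 63 (1978) 207–212.

[P1] G. Pisier. Complex interpolation and regular operators between Banach lattices. Arch. Math. (Basel) 62 (1994) 261–269.

[P2] G. Pisier. Regular operators between non-commutative $L_p$-spaces. Bull. Sci. Math. 119 (1995) 95–118. arXiv:math/9308207.

[P3] G. Pisier. The operator Hilbert space $OH$, complex interpolation and tensor norms. Mem. Amer. Math. Soc. 122 (1996), no. 585.

[P4] G. Pisier. Non-commutative vector valued $L_p$-spaces and completely $p$-summing maps. Astérisque 247 (1998).

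[T] M. Takesaki. Theory of operator algebras I, III. Springer, 1979, 2003.

[W] J. Watrous. Simpler semidefinite programs for completely bounded norms. arXiv:1207.5726 (2012).
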